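\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\bu{{\bf u}}\def\bv{{\bf v}}\def\bj{{\bf j}}\def\bg{{\bf g}}\def\bff{{\bf f}}
\def\R{{\bf R}}\def\T{{\bf T}}\def\Z{{\bf Z}}
\def\C{{\cal C}}\def\E{{\cal E}}\def\V{{\cal V}}\def\W{{\cal W}}
\def\LL{{\cal L}}\def\Os{{\cal O}}\def\Sch{{\cal S}}
\def\eps{\varepsilon}\def\pa{\partial}
\def\om{\omega}\def\bo{\bar\omega}\def\tom{\tilde\omega}
\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Asymptotics to all orders in planar exterior domains:\\
stationary, time periodic and quasi-periodic wakes}
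\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study smooth solutions of the planar Navier--Stokes equations which tend to a nonzero constant velocity at infinity, in an exterior domain or in a downstream half-plane. Every stationary or time-periodic exterior solution is shown to have a complete asymptotic expansion in half-integer powers and logarithms, uniformly in all directions. No smallness, decay rate or energy bound is assumed. In van Baalen's expansion of the wake, the remainder $x^{-9/8+\eps}$ becomes $x^{-3/2}\ln^2x$, which is optimal, and his conjectures on the time-periodic exterior problem follow. Behind an obstacle with oscillating lift, the time-dependent part of the vorticity has the exact order $x^{-7/2}$. The expansion extends to smooth quasi-periodic flows with Diophantine frequencies. For every other rationally independent frequency vector, there is a flow for which it fails at first order.
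\end{abstract}

\section{Introduction}

We are concerned with the behaviour at large distances of solutions of
\begin{equation}\label{NS}
\pa_t\bu+\bu\cdot\nabla\bu=\Delta\bu-\nabla p,\qquad \nabla\cdot\bu=0,\qquad
\lim_{r\to\infty}\bu=\bu_\infty=(1,0),
\end{equation}
where $r=\sqrt{x^2+y^2}$. The domain is either the exterior of a bounded subset of $\R^2$ or a half-plane $\Omega_+=[x_0,\infty)\times\R$, $x_0\ge1$. Any viscosity and any nonzero velocity at infinity can be brought to this form by scaling and rotation. We write $\bu=\bu_\infty+\bv$, $\bv=(u,v)$, $\om=\pa_xv-\pa_yu$ and $\eta=y/\sqrt x$.

For stationary exterior flows which are `physically reasonable', i.e.\ $\bv=O(r^{-1/4-\eps})$, the leading terms go back to Smith, Babenko and Clark \cite{Smith,Babenko,Clark}. Sazonov \cite{Sazonov} treated flows with finite Dirichlet integral. Guillod and Wittwer \cite{GuW} found the exponentially small vorticity outside the wake for small data. Higher terms have been computed formally, notably by Goldstein, Imai and Chang \cite{Goldstein,Imai,Chang}, and are used as artificial boundary conditions \cite{BHW}. For time-periodic flows, leading terms are known in three dimensions \cite{Eiter,EG,ES}. Conditions for the bifurcation of periodic flows in the plane are given in \cite{Galdi}.

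The most precise rigorous expansion of a planar wake that we know of is due to van Baalen \cite{vB}. He considers stationary and time-periodic solutions in $\Omega_+$, with $x_0$ large, in a class which prescribes in particular $u=O(x^{-1/2})$ and $\om=O(x^{-1})$. His result is
\begin{equation}\label{old}
u=u_{\bf a}+O(x^{-\frac98+\eps}),\qquad v=v_{\bf a}+O(x^{-\frac32+\eps}),\qquad
\om=\om_{\bf a}+O(x^{-\frac32+\eps}),
\end{equation}
with asymptotic fields of the form
\begin{equation}\label{ua}
\begin{aligned}
u_{\bf a}&=\frac{a_1}{\sqrt x}f_0(\eta)-\frac1{2x}\Big(a_1^2h(\eta)+(a_4-a_1\lambda\ln x)f_1(\eta)\Big)+\frac{a_2x-a_3y}{\pi r^2},\\
v_{\bf a}&=\om_{\bf a}+\frac{a_2y+a_3x}{\pi r^2},\qquad\qquad \om_{\bf a}=\frac{a_1}{2x}f_1(\eta),
\end{aligned}
\end{equation}
where
\[
f_0=\frac{e^{-\eta^2/4}}{\sqrt{4\pi}},\qquad f_1=\eta f_0=-2f_0',\qquad h=f_0^2+\tfrac14f_1\,{\rm erf}(\eta/2).
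\]
Here $a_1,a_4$ are constants, $a_2,a_3$ may depend on time, and $\lambda=\bar a_3/\pi$, where $\bar a_3$ is the time average.\footnote{In the preprint version of \cite{vB}, $a_1\bar a_3$ stands in place of our $-a_1\lambda$. The value derived below corresponds to a wake centred on the streamline $y\approx\lambda\ln x$.} He verified his hypotheses for physically reasonable stationary flows. For periodic flows past an obstacle he conjectured that \eqref{old} holds, that the same $a_2,a_3$ describe the flow upstream, and hence that they are constant with $a_1+2a_2=0$. He also suggested that higher orders might be reached by iteration.

We prove these conjectures, and obtain the expansion to all orders, with the exact size of the remainders in \eqref{old}. The decay of the solution is deduced from \eqref{NS} instead of being assumed. We also determine for which frequency vectors periodicity can be relaxed to quasi-periodicity.

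In the half-plane we ask less decay of the solution than \cite{vB} does, but more smoothness, and more of the boundary data. These extra conditions hold automatically for exterior flows. We do not revisit the existence theory of \cite{vB} in the half-plane.

\subsection{Reformulation of the problem}

Let $\T^d=(\R/2\pi\Z)^d$, and let $\alpha\in\R^d$ satisfy $n\cdot\alpha\ne0$ for all $n\in\Z^d\setminus\{0\}$. All fields are functions of $(\theta,x,y)$ with $\theta\in\T^d$, and $\pa_t$ means $\alpha\cdot\pa_\theta$. Setting $\theta=\alpha t$ gives a solution in the usual sense. Stationary and periodic flows are the case $d=1$. We write $\bar f$ for the mean over $\T^d$ and $\tilde f=f-\bar f$. A bar never denotes complex conjugation.

The vector $\alpha$ is {\em Diophantine} if $|n\cdot\alpha|\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all $n\neq0$. This holds for almost every $\alpha$, and always if $d=1$. In that case $\pa_t$ has an inverse $\pa_t^{-1}$ on smooth functions of mean zero, which loses a fixed number of $\theta$-derivatives.

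Set $z=x+iy$, $w=u-iv$ and $D=\pa_x+i\pa_y$. Then \eqref{NS} implies
\begin{equation}\label{vort}
Dw=-i\om,\qquad L\om\equiv(\pa_t+\bu\cdot\nabla-\Delta)\om=0 .
\end{equation}
The Cauchy transform $\C f=\frac1{2\pi z}*f$ is a right inverse of $D$. As in \cite{vB}, we will use
\begin{equation}\label{divform}
u\om=\pa_x(uv)+\tfrac12\pa_y(v^2-u^2),\qquad v\om=\tfrac12\pa_x(v^2-u^2)-\pa_y(uv).
\end{equation}

\subsection{Definitions}

All limits and estimates are uniform in $\theta$. We write $O(r^{-a+})$ for a quantity which is $O(r^{-a+\eps})$ for every $\eps>0$. A quantity is {\em negligible} if it is $O(r^{-N})$ for every $N$. A {\em sector} is a set $S_K=\{x\ge x_0,\ |y|\le Kx\}$ with $K>0$.

\begin{definition}\label{def:ext}
An {\em exterior flow} is a $C^\infty$ solution $(\bu,p)$ of \eqref{NS} on $\T^d\times\{r>R_0\}$, for some $R_0$. If $d\ge2$, we also require each derivative $\pa_\theta^\beta\bu$ to be bounded.
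\end{definition}

No boundary condition is imposed. For stationary and periodic flows, nothing is assumed at infinity beyond the limit in \eqref{NS}.

\begin{definition}\label{def:half}
A {\em half-plane flow} is a $C^\infty$ solution of \eqref{NS} on $\T^d\times\Omega_+$ such that all derivatives of $\bu$ are bounded and the boundary data satisfy:
\begin{itemize}
\item[\rm(B1)] $\om$ is negligible on the line $x=x_0$;
\item[\rm(B2)] the Cauchy integral
\begin{equation}\label{wb}
w_b'(\theta,z)=-\frac1{2\pi}\int_\R\frac{w(\theta,x_0,s)}{(z-x_0-is)^2}\,ds,\qquad x>x_0,
\end{equation}
has a primitive $w_b$ with an asymptotic expansion $w_b\sim\sum_{j\ge1}b_j(\theta)z^{-j}$ in every sector, where $b_j\in C^\infty(\T^d)$.
\end{itemize}
\end{definition}

Fix a smooth function $H(\eta)$, equal to $0$ for $\eta\le-1$ and to $1$ for $\eta\ge1$. Let $g=z^{-s}\ln^kz$ with $0<\arg z<2\pi$, and let $g_+$, $g_-$ be its continuations to $\{x>0\}$ from above and from below the cut. We put
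\[
[g]=H(\eta)g_++(1-H(\eta))g_-\quad(x>0),\qquad [g]=g\quad(x\le0),
\]
and extend this notation linearly. Thus $[g]$ is smooth for $z\ne0$ and equals $g$ outside the parabola $y^2<x$. Let $\Sch$ be the Schwartz space on $\R$.

\begin{definition}
Let $2s\ge1$ and $k\ge0$ be integers. A {\em wake term} is a function $x^{-s}(\ln x)^kA(\theta,\eta)$ with $A\in C^\infty(\T^d,\Sch)$, extended by zero to $x\le0$. A {\em potential term} is a function $c(\theta)[z^{-s}\ln^kz]$ with $c\in C^\infty(\T^d)$. Both have {\em order} $s$ and {\em weight} $s-k/2$.
\end{definition}

\subsection{Main results}

In the next three statements, $\alpha$ is Diophantine and $\bu$ is a half-plane flow or an exterior flow. The estimates hold as $r\to\infty$, uniformly in every sector in the first case, and {\em uniformly in all directions} in the second.

\begin{theorem}\label{thm:main}
There are $U_{jk},V_{jk}\in C^\infty(\T^d,\Sch)$ and $c_{jk}\in C^\infty(\T^d)$ such that, for every $n\ge0$,
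\begin{align*}
u-iv&=\sum_{j=1}^n\sum_{k=0}^{j-1}\frac{\ln^kx}{x^{j/2}}U_{jk}(\theta,\eta)
+\sum_{j=2}^n\sum_{k=0}^{j-2}c_{jk}(\theta)\Big[\frac{\ln^kz}{z^{j/2}}\Big]
+O\Big(\frac{\ln^nr}{r^{(n+1)/2}}\Big),\\
\om&=\sum_{j=1}^n\sum_{k=0}^{j-1}\frac{\ln^kx}{x^{(j+1)/2}}V_{jk}(\theta,\eta)
+O\Big(\frac{\ln^nr}{r^{(n+2)/2}}\Big).
\end{align*}
These asymptotic series may be differentiated termwise in $\theta$, $x$ and $y$.
\end{theorem}

The first terms give the sharp form of \eqref{old}.

\begin{corollary}\label{cor:sharp}
There are constants $a_1,a_4$ and smooth functions $a_2(\theta),a_3(\theta)$ such that
\begin{align*}
u&=u_{\bf a}+\tfrac12a_1\lambda^2\,x^{-3/2}(\ln x)^2f_0''(\eta)+O(r^{-3/2}\ln r),\\
v&=v_{\bf a}+a_1\lambda\,x^{-3/2}(\ln x)f_0''(\eta)+O(r^{-3/2}),\\
\om&=\om_{\bf a}+a_1\lambda\,x^{-3/2}(\ln x)f_0''(\eta)+O(r^{-3/2}).
\end{align*}
For $\delta\le\arg z\le2\pi-\delta$, with any fixed $\delta>0$,
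\begin{equation}\label{outer}
u-iv=\frac{a_2-ia_3}{\pi z}+\frac{ia_1^2}{8\sqrt{2\pi}}\,z^{-3/2}+O(r^{-2+}).
\end{equation}
\end{corollary}

We can also say where time dependence first appears.

\begin{corollary}\label{cor:osc}
We have $\tilde w=(\tilde a_2-i\tilde a_3)/(\pi z)+O(r^{-2+})$. If $a_2$ and $a_3$ are constant, there is a smooth function $\kappa(\theta)$ of mean zero such that
\[
\tilde w=\kappa z^{-2}+O(r^{-3+}),\qquad
\tom=-a_1(\pa_t^{-1}\im\kappa)\,x^{-7/2}f_0''(\eta)+O(r^{-4+}).
\]
\end{corollary}

For exterior flows the coefficients have a mechanical meaning.

\begin{theorem}\label{thm:force}
For an exterior flow with Diophantine $\alpha$, the coefficient $a_3$ is constant, and $a_1+2a_2(\theta)$ is the flux of $\bu$ through large circles. Suppose in addition that one of the following holds:
\begin{itemize}
\item[\rm(i)] the flow fills the exterior of a smooth bounded obstacle, is smooth up to its boundary and vanishes there, and $(F_1,F_2)(\theta)$ is the force on the obstacle;
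\item[\rm(ii)] the flow is smooth in the whole plane and driven by a smooth compactly supported force $\bff$, and $(F_1,F_2)=-\int_{\R^2}\bff$.
\end{itemize}
Then $a_2$ is constant, and
\[
\bar F_1=-a_1=2a_2,\qquad \bar F_2=-2a_3,\qquad \pa_t\kappa=-\frac1{2\pi}(\tilde F_1+i\tilde F_2).
\]
In case {\rm(i)}, $a_1<0$.
\end{theorem}

Thus, behind an obstacle, $u-u_{\bf a}$ has the exact order $x^{-3/2}\ln^2x$ whenever the mean lift is nonzero. Whenever the lift oscillates, $\tom$ has the exact order $x^{-7/2}$, although it decays exponentially for the linearized equations.

The last result provides examples of type (ii) with any small smooth $(F_1,F_2)(\theta)$. It also shows that the Diophantine condition is necessary.

\begin{theorem}\label{thm:liouville}
Let $\bff$ be smooth, supported in $\T^d\times\{r\le1\}$, and small in $L^\infty$. Then \eqref{NS} with the force $\bff$ has a smooth solution in the plane which is an exterior flow and satisfies $\bv=O(r^{-1/2})$. If $\alpha$ is not Diophantine, $\bff$ can be chosen so that
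\[
\limsup_{x\to\infty}\ x^{\frac12+\delta}\sup_\theta|\tilde u(\theta,x,0)|=\infty\qquad\text{for every }\delta>0 .
\]
\end{theorem}

The extra condition for $d\ge2$ in Definition \ref{def:ext} is implied by the conclusion of Theorem \ref{thm:main}. We do not know whether it is automatic, as it is for $d=1$.

\subsection{Structure of the paper}

Sections \ref{sec:int} to \ref{sec:refined} concern a fixed half-plane flow with Diophantine $\alpha$. Section \ref{sec:int} represents the velocity by a Cauchy transform and introduces the mean Bernoulli function. Section \ref{sec:decay} turns convergence at infinity into decay rates. Theorem \ref{thm:main} is proved in Section \ref{sec:asym}, and its corollaries in Section \ref{sec:refined}. Section \ref{sec:ext} transfers these results to exterior flows and proves Theorem \ref{thm:force}. Section \ref{sec:exist} proves Theorem \ref{thm:liouville}. Three kernel estimates are deferred to the appendix.

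Several tools have a history. Maximum principles for the Bernoulli function are central in \cite{GiW,Amick}. Powers of the vorticity are used as test functions in \cite{BFZ,KTW}. The separate treatment of mean and oscillating parts is that of \cite{vB,Galdi,Eiter}. Expansions in scaling variables follow \cite{BKL,GaW}, and the alternation between wake and potential corrections is the formal scheme of \cite{Imai,Chang}.

\section{Integral formulation}\label{sec:int}

Functions on $\Omega_+$ are extended by zero when regarded as functions on the plane. We fix a smooth $\chi(x)$ which vanishes near $(-\infty,x_0]$ and equals $1$ for $x\ge x_0+1$. `Interpolation' refers to the inequality
\begin{equation}\label{interp}
\|f\|_{C^k}\le C\|f\|_{C^0}^{1-k/m}\|f\|_{C^m}^{k/m},\qquad k\le m,
\end{equation}
on $\T^d$, on a unit disc or half-disc, or on their product. It shows that all derivatives of $\bv$ tend to zero at infinity.

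\begin{lemma}\label{lem:rep}
Let $G$ be continuous in the plane, tend to zero at infinity and satisfy $DG=-i\om$. Then $w=w_b+G$ for $x>x_0$. The same holds with $\tom,\tilde w,\tilde w_b$ in place of $\om,w,w_b$.
\end{lemma}
\begin{proof}
The function $w-G$ is bounded and holomorphic for $x>x_0$. Its derivative is therefore given by \eqref{wb} with $w-G$ in place of $w$. The contribution of $G$ vanishes, since $G$ is bounded and holomorphic for $x<x_0$. Finally, $w-G$ and $w_b$ both tend to zero on the positive axis.
\end{proof}

We will use the following comparison principle. {\em If $\phi(x,y)>0$ and $L\phi>0$ in an open set, and $|\om|\le C\phi$ on its boundary, then $|\om|\le C\phi$ in the set.} Indeed, since $\om\to0$, a positive supremum of $\pm\om-C\phi$ would be attained at an interior point. There $L(\pm\om-C\phi)\ge0$, which is impossible.

\begin{lemma}\label{lem:loc}
The vorticity and all its derivatives are negligible outside every sector.
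\end{lemma}
\begin{proof}
In $\{x>x_0,\ y>Kx,\ r>R\}$ let $\sigma=M+y-Kx$ and $\phi=\sigma^{-N}$. Then
\[
L\phi=\frac{N\phi}\sigma\Big(K(1+u)-v-\frac{(N+1)(1+K^2)}\sigma\Big)>0
\]
if $M$ and $R$ are large. By (B1) and the boundedness of $\om$, we have $|\om|\le C\phi$ on the boundary, and hence inside. So $\om$ is negligible for $y\ge2Kx$. Negative $y$ are treated in the same way, and derivatives by interpolation.
\end{proof}

Let $\bj=\bu\om-\nabla\om$ be the vorticity current. By \eqref{vort}, $\dv\bar\bj=0$.

\begin{lemma}
There is a function $\Phi(x,y)$, negligible outside every sector, with $(-\pa_y\Phi,\pa_x\Phi)=\bar\bj$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:loc}, $c=\int\bar j_1\,dy$ does not depend on $x$. If $c=0$, we can take $\Phi=-\int_{-\infty}^y\bar j_1$. To see that $c=0$, let $\zeta_1\in C_c^\infty(1,2)$ have integral one, and let $\zeta_2\in C_c^\infty(\R)$ equal one near $0$. The integral of $\bar j_1\zeta_1(x/R)\zeta_2(y/R)$ is $cR+o(1)$. By \eqref{divform}, $\bar j_1$ is the divergence of a field which tends to zero, so the same integral is $o(R)$.
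\end{proof}

Up to a constant, $\Phi$ is the mean of $p+|\bu|^2/2$. Let $q=q_1+iq_2$ be the mean of $(u+iv)\om$. Then
\begin{equation}\label{gradPhi}
\pa_x\Phi=-\pa_y\bo+q_2,\qquad \pa_y\Phi=-\bo+\pa_x\bo-q_1,
\end{equation}
that is, $D\Phi=i(D\bo-\bo-q)$. Define $W$ by
\begin{equation}\label{defW}
w=\Phi-\tfrac12\Phi^2-i\bo+W .
\end{equation}
From \eqref{gradPhi} and $Dw=-i\om$ we obtain the two equations on which the expansion rests:
\begin{align}
(\pa_x-\pa_y^2)\Phi&=q_2+\pa_yq_1-\pa_x\pa_y\bo,\label{heat}\\
DW&=-i\tom+i(q-\Phi\bo)+i\Phi(D\bo-q).\label{DW}
\end{align}

\section{Decay estimates}\label{sec:decay}

We write $f\prec\mu$ if $f=O(x^\eps\mu)$ as $x\to\infty$ in every sector, for every $\eps>0$. For $0<\gamma\le\frac12$, a smooth $f$ is {\em $\gamma$-regular} if there is an $M$ such that $\pa_\theta^\beta\nabla^kf\prec x^{M-k\gamma}$ for all $\beta,k$. We denote by $\W^a$ the space of smooth functions on $\T^d\times\Omega_+$ such that, for all $\beta,k,N$ and $\eps>0$,
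\[
|\pa_\theta^\beta\nabla^kf|\le C_{\beta,k,N,\eps}\,x^{-a-k/2+\eps}(1+|\eta|)^{-N}.
\]
This section proves the following result.

\begin{theorem}\label{thm:decay}
The field $\bv$ is $\frac12$-regular, and
\[
\bv\prec x^{-1/2},\qquad\tilde\bv\prec x^{-1},\qquad\om\in\W^1,\qquad\Phi\in\W^{1/2},\qquad w=w_b+\C(-i\om).
\]
\end{theorem}

\subsection{Preliminaries}

Sums, products, derivatives, means and $\pa_t^{-1}$ preserve $\gamma$-regularity. Let $\mu\ge x^{-C}$ be a weight which varies by a bounded factor on discs of radius $x^\gamma$. Rescaling \eqref{interp} to these discs and taking $m$ large gives
\begin{equation}\label{gain}
f\ \text{$\gamma$-regular},\quad f\prec\mu\qquad\Longrightarrow\qquad\pa_\theta^\beta\nabla^kf\prec\mu\,x^{-k\gamma}.
\end{equation}
Taking weighted geometric means of this bound and the one defining $\W^{a'}$, we get
\begin{equation}\label{upgrade}
f\in\W^{a'},\quad f\prec x^{-a}\qquad\Longrightarrow\qquad f\in\W^a .
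\end{equation}

We use Serrin's interior estimate \cite{Serrin} in the following form. {\em Let $U(s,\xi)$ be smooth and divergence free for $-1\le s\le0$, $|\xi|\le1$. Suppose that $|U|\le M$ and that $\curl U$ solves the vorticity equation. Then $|\nabla^kU(0,0)|\le C(k,M)$.} The local $L^p$ bound on $\curl U$ which starts Serrin's iteration follows from $|U|\le M$. Indeed, the heat potential of $-\curl\dv(U\otimes U)$, with $U$ extended by zero, is bounded in $L^p$. Its difference with $\curl U$ solves the heat equation and is bounded in $L^p(W^{-1,p})$, hence locally in $L^\infty$.

\begin{lemma}\label{lem:first}
We have $\om\prec x^{-1/2}$.
\end{lemma}
\begin{proof}
Fix a point with $x$ large. Let $\zeta$ be a standard cutoff for the disc of radius $\rho=x/2$ around it, and let $n\ge2$ be even. Integrals are over $\T^d\times\R^2$. Testing $L\om=0$ with $\zeta^{n+2}\om^{n-1}$ gives
\[
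\int\zeta^{n+2}\om^{n-2}|\nabla\om|^2\le\frac C\rho\int(\zeta\om)^n .
\]
In $I=\int(\zeta\om)^{n+2}$, write one factor $\om$ as $\curl\bv$ and integrate by parts. Since $\bv$ and $\om$ are bounded,
\[
I\le C\int\zeta^{n+2}\om^n|\nabla\om|+\frac C\rho\int(\zeta\om)^n\le\frac I2+\frac C\rho\int(\zeta\om)^n .
\]
H\"older's inequality now gives $I\le C\rho^{1-n/2}$. As $\om$ is bounded and Lipschitz in $(\theta,x,y)$, we have $|\om|^{n+d+4}\le CI$ at the centre of the disc. The claim follows by taking $n$ large.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $\om\prec x^{-2\gamma}$ with $0<\gamma\le\frac12$, then $\bv$, $\om$ and $\Phi$ are $\gamma$-regular.
\end{lemma}
\begin{proof}
On the discs $B_\rho$ just used, the Calder\'on--Zygmund inequality gives
\[
\|\nabla\bv\|_{L^n(B_{\rho/2})}\le C\big(\|\om\|_{L^n(B_\rho)}+\rho^{-1}\|\bv\|_{L^n(B_\rho)}\big)\prec x^{2/n-2\gamma}.
\]
Since $\nabla\bv$ is Lipschitz, we conclude as above that $\nabla\bv\prec x^{-2\gamma}$.

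Let $\ell=x^{\gamma'}$ with $0<\gamma'<\gamma$, and let $X(t)$ solve $\dot X=\bu(\theta+\alpha t,X)$ with $X(0)=(x,y)$. For $-\ell^2\le t\le0$ it moves a distance $o(x)$. The field
\[
U(s,\xi)=\ell\big(\bu(\theta+\alpha t,X(t)+\ell\xi)-\dot X(t)\big),\qquad t=\ell^2s,
\]
vanishes at $\xi=0$, has a uniformly bounded gradient, and its curl solves the vorticity equation. Serrin's estimate gives $\nabla^k\bv\prec x^{-(k+1)\gamma}$ for $k\ge1$. Interpolation in $\theta$ extends this to all $\theta$-derivatives. For $\Phi$, use \eqref{gradPhi}.
\end{proof}

\subsection{The oscillating part}

\begin{proposition}\label{prop:osc}
We have $\tilde\bv\prec x^{-1}$.
\end{proposition}
\begin{proof}
It suffices to show that $\tilde\bv\prec x^{-a}$ implies $\tilde\bv\prec x^{-a-1/4}$ for $a=0,\frac14,\frac12,\frac34$. The vorticity equation reads $\pa_t\om=\Delta\om-\curl\dv(\bu\otimes\bu)$. Hence $\tom=\sum\pa_i\pa_jT_{ij}$, where the $T_{ij}$ are obtained by applying $\pa_t^{-1}$ to the oscillating parts of $\om$ and of $\bu\otimes\bu-\bar\bu\otimes\bar\bu$ and taking linear combinations. By Lemmas \ref{lem:first} and \ref{lem:smooth} and by \eqref{gain}, $\nabla^kT\prec x^{-a-k/4}$.

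Let $\zeta=\chi(x)\zeta_0(y/x)$, where $\zeta_0\in C_c^\infty(\R)$ equals one on $[-1,1]$. By Lemma \ref{lem:loc}, in the whole plane
\[
\tom=\sum\pa_i\pa_j(\zeta T_{ij})+E,\qquad E=O(r^{-a-5/4+}),
\]
so that $\C E=O(r^{-a-1/4+})$. It remains to bound $G_1=\sum(\pa_i\pa_j\frac1{2\pi z})*(\zeta T_{ij})$ at a point of modulus $r$. Split $1/z$ by a smooth cutoff at the scale $\ell=r^{1/4}$. In the inner part we put both derivatives on $\zeta T$, and get $\ell\,O(r^{-a-1/2+})$. In the outer part the differentiated kernel is $O(|z|^{-3})$. Sources of modulus at least $r/2$ then contribute $\ell^{-1}O(r^{-a+})$, and the others $r^{-3}O(r^{2-a+})$.

Thus $G=-i(G_1+\C E)=O(r^{-a-1/4+})$ and $DG=-i\tom$. Lemma \ref{lem:rep} and (B2) complete the proof.
\end{proof}

\subsection{The mean part}

Let $\bg$ be the mean of $\tilde\bv\tom$. By Proposition \ref{prop:osc} and \eqref{gain}, $\tom\prec x^{-5/4}$ and $|\bg|+|\nabla\bg|\prec x^{-9/4}$. The definition of $\Phi$ reads
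\begin{equation}\label{bern}
(-\pa_y\Phi,\pa_x\Phi)=\bar\bu\,\bo-\nabla\bo+\bg .
\end{equation}
Set $\bar L=\bar\bu\cdot\nabla-\Delta$. Taking the divergence of \eqref{bern}, its curl, and its component normal to $\bar\bu$, we find that in $S_1$
\begin{equation}\label{LPhi}
\bar L\bo=o(x^{-2}),\qquad \bar L\Phi=-\bo^2+o(x^{-2}).
\end{equation}
We do not yet know where the wake lies. We therefore measure transverse distance by the stream function $\psi$, defined by $\bar\bu=(\pa_y\psi,-\pa_x\psi)$. It satisfies $\nabla\psi\to(0,1)$ and $\Delta\psi=-\bo$.

\begin{proposition}\label{prop:Phi}
We have $\Phi\prec\mu$, where $\mu=(x+\psi^2)^{-1/2}$.
\end{proposition}
\begin{proof}
Fix $0<s<\frac12$. We work in $S=\{x\ge x_1,\ |y|\le x\}$ with $x_1$ large. Let $Z=\pm\Phi+4\bo^2$. Since $\bar\bu\to\bu_\infty$ and $\bo\to0$, \eqref{bern} gives $\bo^2\le4(|\nabla Z|^2+|\nabla\bo|^2+|\bg|^2)$. By \eqref{LPhi},
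\begin{equation}\label{sub}
\bar LZ+\bo^2\le2\bo^2-8|\nabla\bo|^2+o(x^{-2})\le8|\nabla Z|^2+o(x^{-2}).
\end{equation}

We now build a supersolution. For a function $B(x,\psi)$, with subscripts on $B$ denoting derivatives in these two variables, $\bar LB=L'B+\bo B_\psi$, where
\[
L'B=(1+\bar u)B_x-B_{xx}-2(\pa_x\psi)B_{x\psi}-|\nabla\psi|^2B_{\psi\psi}.
\]
Put $P=x+\psi^2$ and
\[
\phi_0=P^{-s}+M_1xP^{-s-1}+M_2x^{-s}e^{-\psi^2/4x}.
\]
The operator $\pa_x-\pa_\psi^2$ maps the sum of the first two terms to $P^{-s-1}(M_1+O(1)+O(M_1x/P))$. For $M_1$ large, this exceeds $P^{-s-1}$ wherever $x/P$ is small enough. The third term is mapped to $M_2(\frac12-s)x^{-s-1}e^{-\psi^2/4x}$. Taking $M_2$ large, we get $(\pa_x-\pa_\psi^2)\phi_0\ge P^{-s-1}$ everywhere.

The derivatives $(\phi_0)_x$ and $(\phi_0)_{\psi\psi}$ are $O(P^{-s-1})$, while $(\phi_0)_{xx}$ and $(\phi_0)_{x\psi}$ are $o(P^{-s-1})$. So $L'\phi_0\ge0$ in $S$ if $x_1$ is large. As $P\le Cx^2$ in $S$, the function $\phi=\phi_0-1/x$ then satisfies
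\[
L'\phi\ge\tfrac12x^{-2},\qquad \tfrac12P^{-s}\le\phi\le CP^{-s}\le1 .
\]
For $M\ge1$ let $B=\frac1{20}\ln(1+M\phi)$. With $\nabla$ the gradient in $(x,y)$,
\[
L'B=\frac{M\,L'\phi}{20(1+M\phi)}+20|\nabla B|^2 .
\]
Since $\pa_y\psi\ge\frac12$, we have $|\bo B_\psi|\le\bo^2+|\nabla B|^2$. Hence
\begin{equation}\label{super}
\bar LB+\bo^2\ge19|\nabla B|^2+\tfrac1{80}x^{-2}.
\end{equation}

Fix $x_1$ so large that the error term in \eqref{sub} is at most $x^{-2}/80$. Then choose $M$ so that $Z\le B$ on $\pa S$. This is possible because $Z$ is negligible on $|y|=x$. Let $0<\eps<\frac1{32}$. Since $\nabla\Phi\to0$, we have $Z=o(x)$, so a positive supremum of $Z-B-\eps x$ would be attained inside $S$. At that point $\nabla Z=\nabla B+(\eps,0)$ and $\bar LZ\ge\bar LB+\eps/2$. Then \eqref{sub} and \eqref{super} give
\[
19|\nabla B|^2+\eps/2\le16|\nabla B|^2+16\eps^2,
\]
which is false. Letting $\eps\to0$ gives $|\Phi|\le B\le CP^{-s}$ in $S$. The claim follows, since $s<\frac12$ is arbitrary and $\Phi$ is negligible outside $S_1$.
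\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
As $\psi$ is Lipschitz, $\mu$ is an admissible weight in \eqref{gain}. Suppose $\om\prec x^{-2\gamma}$ with $\frac14\le\gamma\le\frac12$. Lemma \ref{lem:smooth}, Propositions \ref{prop:osc} and \ref{prop:Phi}, \eqref{gain} and \eqref{bern} give
\begin{equation}\label{boot}
\tom\prec x^{-1-\gamma},\qquad \bo\prec\mu x^{-\gamma}+x^{-3\gamma}.
\end{equation}
In particular $\om\prec x^{-1/2-\gamma}$, so $\gamma$ can be replaced by $\frac14+\frac\gamma2$. Starting from Lemma \ref{lem:first} and iterating, we get $\om\prec x^{-1}$. Thus $\bv$ and $\Phi$ are $\frac12$-regular.

With $\gamma=\frac12$, \eqref{boot} gives $\int_{|y|\le x}|\om|\,dy=O(x^{-1/2+})$. Lemma \ref{lem:cauchy} shows that $\C\om=O(r^{-1/2+})$. By Lemma \ref{lem:rep}, $w=w_b+\C(-i\om)\prec x^{-1/2}$.

Finally let $\frac12<\nu<1$ and $\phi=(x^\nu/|y|)^N$ in $\{x>R,\ x^\nu<|y|<x\}$. There $v/y$ and $y^{-2}$ are $o(1/x)$, so $L\phi=(N\nu+o(1))\phi/x>0$ for $R$ large. By Lemma \ref{lem:loc} and the comparison principle, $|\om|\le C\phi$. As $\nu$ and $N$ are arbitrary, $\om$ is negligible in $|y|\ge x^\nu$ for every $\nu>\frac12$. The same follows for its derivatives, and then for $\Phi$ and its derivatives. In $|y|\le x^\nu$ we have $|\eta|\le x^{\nu-1/2}$. Hence \eqref{gain} gives $\om\in\W^1$ and $\Phi\in\W^{1/2}$.
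\end{proof}

\section{Asymptotics}\label{sec:asym}

Let $a>0$ and $m\ge0$ be integer multiples of $\frac12$. We use two classes of functions on $\T^d\times\Omega_+$.
\begin{itemize}
\item $\E^a_m$ consists of finite sums of wake terms of weight at least $a$, plus a remainder in $\W^{a+m}$.
\item $\V^a_m$ consists of finite sums of wake and potential terms of weight at least $a$, plus a $\frac12$-regular remainder which has bounded derivatives and is $\prec x^{-a-m}$.
\end{itemize}
The class $\E^a_m$ is stable under taking means, real and imaginary parts, and under $f\mapsto\pa_t^{-1}\tilde f$. Moreover
\begin{equation}\label{rules}
\E^a_m\subset\W^a\cap\V^a_m,\qquad\nabla\E^a_m\subset\E^{a+1/2}_m\subset\E^a_{m+1/2},\qquad\V^a_m\cdot\E^b_m\subset\E^{a+b}_m .
\end{equation}
Only the product of a potential term and a wake term needs comment. Write $z=x(1+i\sigma)$ with $\sigma=\eta/\sqrt x$, and expand $g_\pm$ in $\sigma$ by Taylor's formula. All derivatives of $(1+i\sigma)^{-s}\ln^l(1+i\sigma)$ are bounded on $\R$, and powers of $\eta$ are absorbed by the Schwartz profile. No new power of $\ln x$ appears.

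\subsection{The linear equations}

We first solve \eqref{heat} and \eqref{DW} for given right-hand sides. With $\LL_s=\pa_\eta^2+\frac\eta2\pa_\eta+s$,
\begin{equation}\label{action}
(\pa_x-\pa_y^2)\big(x^{-s}(\ln x)^kA(\eta)\big)=x^{-s-1}\big(k(\ln x)^{k-1}A-(\ln x)^k\LL_sA\big).
\end{equation}

\begin{lemma}\label{lem:ode}
Let $n=2s-1$ be a nonnegative integer. The kernel of $\LL_s$ in $\Sch$ is spanned by $f_0^{(n)}$. Its range consists of those $A$ for which the $n$-th derivative of $e^{\xi^2}\hat A(\xi)$ vanishes at $\xi=0$. In particular, $\Sch$ is the direct sum of the kernel and the range.
\end{lemma}
\begin{proof}
If the Fourier transform is written $\hat A=e^{-\xi^2}\phi$, then $-2\LL_s$ becomes $\phi\mapsto\xi\phi'-n\phi$. Its smooth kernel is spanned by $\xi^n$, and the $n$-th derivative of any element of its range vanishes at $0$. Conversely, $\xi^j$ has the preimage $\xi^j/(j-n)$ for $j<n$, and $\xi^{n+1}\phi_1$ has the preimage $\xi^n\int_0^\xi\phi_1$. These formulas and the differential equation show that $e^{-\xi^2}\phi\in\Sch$ whenever $e^{-\xi^2}(\xi\phi'-n\phi)\in\Sch$.
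\end{proof}

\begin{proposition}\label{prop:heat}
If $(\pa_x-\pa_y^2)\Phi\in\E^2_m$, then $\Phi\in\E^{1/2}_{m+1/2}$.
\end{proposition}
\begin{proof}
After taking means, nothing depends on $\theta$. Consider a term $x^{-s-1}(\ln x)^kA$ of the right-hand side, and write $A=-\LL_sA_1+cf_0^{(2s-1)}$. By \eqref{action}, the image of
\[
x^{-s}\Big((\ln x)^kA_1+\frac c{k+1}(\ln x)^{k+1}f_0^{(2s-1)}\Big)
\]
is this term plus $kx^{-s-1}(\ln x)^{k-1}A_1$. By induction on $k$, each term is the image of a finite sum of wake terms of weight at least $\frac12$. Subtract all these sums from $\Phi$ and multiply by $\chi$. The result $\rho\in\W^{1/2}$ satisfies $(\pa_x-\pa_y^2)\rho\in\W^{2+m}$. Lemma \ref{lem:heat} with $n=2m+1$, together with \eqref{upgrade}, completes the proof.
\end{proof}

\begin{proposition}\label{prop:dbar}
If $f\in\E^2_m$, then in the whole plane $\C f$ is a finite sum of wake and potential terms of weight at least $1$, plus $O(r^{-3/2-m+})$.
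\end{proposition}
\begin{proof}
Let $e=x^{-s-1/2}(\ln x)^kA(\theta,\eta)$ have weight at least $2$. Write $A=cH'+\pa_\eta A_1$, where $c=\int A\,d\eta$ and $A_1\in C^\infty(\T^d,\Sch)$. The equation
\[
\Pi(X)-\exp(-2\pi is)\,\Pi(X+2\pi i)=X^k
\]
has a polynomial solution, of degree $k+1$ if $s$ is an integer and of degree $k$ otherwise. Then $g=z^{-s}\Pi(\ln z)$ has the jump $g_+-g_-=z^{-s}\ln^kz$, with the principal branch. The terms of
\begin{equation}\label{We}
W_e=-ic\,[g]-ix^{-s}(\ln x)^kA_1
\end{equation}
have weight at least $1$. For $x>0$,
\[
D[g]=(g_+-g_-)H'(\eta)\Big(\frac i{\sqrt x}-\frac\eta{2x}\Big).
\]
By Taylor's formula, $DW_e-e$ is therefore, up to an element of $\W^{2+m}$, a sum of wake terms of order at least $s+1$ with at most $k$ logarithms. Outside $\Omega_+$ it is negligible.

We apply the same construction to these new terms, and so on. After finitely many steps, and after cutting off near the origin, we obtain a sum $W_*$ such that $f-DW_*$ satisfies the hypotheses of Lemma \ref{lem:cauchy} with $a=\frac32+m$. So do its $\theta$-derivatives. By Liouville's theorem, $\C f=W_*+\C(f-DW_*)$. The lemma expands the last term in integer powers $z^{-j}$, $j\ge1$, with coefficients smooth in $\theta$.
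\end{proof}

\subsection{The nonlinear terms}

\begin{proof}[Proof of Theorem \ref{thm:main} for half-plane flows]
In the whole plane, put
\begin{equation}\label{W0}
W_0=\C(-i\om)-\chi\big(\Phi-\tfrac12\Phi^2-i\bo\big).
\end{equation}
Then $W=w_b+W_0$ for $x\ge x_0+1$. The function $DW_0$ vanishes outside $\Omega_+$, and $DW_0-DW$ belongs to every $\W^a$. By Theorem \ref{thm:decay}, \eqref{gain} and \eqref{upgrade}, $\tom\in\W^{3/2}$, so \eqref{DW} gives $DW_0\in\W^{3/2}$. Lemma \ref{lem:cauchy} and Liouville's theorem show that $W_0=\C(DW_0)=O(r^{-1+})$. We have thus proved the case $m=0$ of
\begin{equation}\label{Hm}
\Phi\in\E^{1/2}_m,\qquad\om\in\E^1_m,\qquad w-\Phi\in\V^1_m .
\end{equation}

Assume \eqref{Hm} for some $m$. By \eqref{rules},
\begin{equation}\label{prod}
(u-\Phi)\om,\ v\om\in\E^2_m,\qquad\bv\om\in\E^{3/2}_m .
\end{equation}
Hence $(\pa_t+\pa_x)\om=\Delta\om-\dv(\bv\om)\in\E^2_m$. The mean of this equation gives $\pa_x\bo\in\E^2_m$. Its oscillating part gives $\tom+\pa_t^{-1}\pa_x\tom\in\E^2_m$. This yields first $\tom\in\E^{3/2}_m$, and then $\tom\in\E^2_m$.

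It follows that the right-hand sides of \eqref{heat} and \eqref{DW} both lie in $\E^2_m$. Proposition \ref{prop:heat} gives $\Phi\in\E^{1/2}_{m+1/2}$. By \eqref{gradPhi},
\[
\om=-\pa_y\Phi+(\tom+\pa_x\bo-q_1)\in\E^1_{m+1/2}.
\]
Proposition \ref{prop:dbar}, applied to $DW_0$, and (B2) give $W\in\V^1_{m+1/2}$. The remainder has the required regularity because $W$ and the explicit terms do. By \eqref{defW}, $w-\Phi\in\V^1_{m+1/2}$. So \eqref{Hm} holds for every $m$.

The coefficients do not depend on $m$. Indeed, if a finite sum of terms of order less than $a$ is $\prec x^{-a}$, then its potential terms vanish, as one sees on the ray $y=x$. Its wake terms then vanish too, as one sees at fixed $\eta$.

The weights in \eqref{Hm} give the stated ranges of $k$. The stated remainders follow by expanding one order further. Remainders of high order have bounded derivatives, so interpolation justifies termwise differentiation.
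\end{proof}

By \eqref{W0} and Proposition \ref{prop:dbar}, the expansion of $\C(-i\om)$ is uniform in all directions. Here and in the next section, the restriction to sectors comes only from $w_b$.

\section{Refined asymptotics}\label{sec:refined}

\subsection{The time-dependent terms}

\begin{lemma}\label{lem:osc}
If $\tilde\bv\prec x^{-a}$, then $\tom\in\W^{a+3/2}$. In particular $\tom\in\W^{5/2}$.
\end{lemma}
\begin{proof}
The oscillating part of the vorticity equation is
\begin{equation}\label{osceq}
\pa_t\tom=-\pa_x\tom+\Delta\tom-(\bv\cdot\nabla\tom)^{\sim}-\tilde\bv\cdot\nabla\bo .
\end{equation}
If $\tom\in\W^b$, the right-hand side lies in $\W^{\min(b+1/2,\,a+3/2)}$, and hence so does $\tom$. The claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:osc}]
We have $\tilde w=\tilde w_b+\C(-i\tom)$. Lemmas \ref{lem:osc} and \ref{lem:cauchy} give $\tilde w=c(\theta)/z+O(r^{-2+})$. Define $a_2,a_3$ by $c_{20}=(a_2-ia_3)/\pi$. Comparison with Theorem \ref{thm:main} shows that $c=\tilde c_{20}$.

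If $c=0$, the same two lemmas give $\tom\in\W^{7/2}$ and $\tilde w=\kappa z^{-2}+O(r^{-3+})$. Since $\pa_x\bo\in\W^2$, \eqref{osceq} becomes $\pa_t\tom=x^{-2}(\im\kappa)\,\pa_y\bo$ modulo $\W^4$. The leading term $x^{-1/2}A(\eta)$ of $\Phi$ satisfies $\LL_{1/2}A=0$ by \eqref{heat}. So $A=a_1f_0$, which defines $a_1$. Hence $\pa_y\bo=-a_1x^{-3/2}f_0''$ modulo $\W^2$, and it remains to apply $\pa_t^{-1}$.
\end{proof}

\subsection{The first stationary terms}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Let $\E^a=\bigcap_m\E^a_m$. A function in $\E^a$ has no logarithm at order $a$, and is therefore $O(r^{-a})$. From \eqref{gradPhi}, \eqref{prod} and the lines following it,
\begin{equation}\label{weights}
\om+\pa_y\Phi\in\E^{3/2},\qquad q+\Phi\pa_y\Phi,\ \ \pa_x\bo,\ \ DW\in\E^2 .
\end{equation}
Write $DW=x^{-2}A$ modulo $\W^{5/2}$. One step of \eqref{We}, with $s=\frac32$, $k=0$ and $\Pi=\frac12$, gives
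\begin{equation}\label{Wexp}
W=\frac{a_2-ia_3}{\pi z}-\frac i2\Big(\int A\,d\eta\Big)[z^{-3/2}]-ix^{-3/2}A_1+O(r^{-2+}).
\end{equation}
We insert \eqref{defW}, \eqref{weights}, \eqref{Wexp} and $\tom\in\W^{5/2}$ into \eqref{DW}. Modulo $\W^{5/2}$,
\[
DW=-i\Big(\frac{\bar a_2+i\bar a_3}{\pi x}-\frac{\Phi^2}2-i\pa_y\Phi\Big)\pa_y\Phi+i\Phi\big(\Phi\pa_y\Phi-i\pa_y^2\Phi\big).
\]
The right-hand side is $-2(\pa_y\Phi)^2$ plus a $y$-derivative. So $\int A\,d\eta=-2a_1^2\int(f_0')^2=-a_1^2/(4\sqrt{2\pi})$, which proves \eqref{outer}.

For bounded $\eta$, \eqref{defW}, \eqref{weights} and \eqref{Wexp} give $\bar v=-\pa_y\Phi+\lambda/x+O(x^{-3/2})$. Thus \eqref{heat} becomes
\begin{equation}\label{reduced}
(\pa_x-\pa_y^2)\Phi=-\Phi\pa_y^2\Phi-\frac\lambda x\pa_y\Phi+O(x^{-5/2}).
\end{equation}
Let $\Phi_{jk}(\eta)$ be the coefficient of $x^{-j/2}\ln^kx$ in $\Phi$. By \eqref{action}, the terms $x^{-2}\ln x$ and $x^{-2}$ of \eqref{reduced} give
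\[
\LL_1\Phi_{21}=0,\qquad\Phi_{21}-\LL_1\Phi_{20}=-a_1^2f_0f_0''-a_1\lambda f_0' .
\]
Direct computation shows $\LL_1f_0^2=\frac12\eta^2f_0^2$ and $\LL_1h=f_0^2$, so $\LL_1(f_0^2-h)=2f_0f_0''$. By Lemma \ref{lem:ode},
\[
\Phi_{21}=-a_1\lambda f_0',\qquad\Phi_{20}=\tfrac12a_1^2(f_0^2-h)+a_4f_0'
\]
for some constant $a_4$. The terms $x^{-5/2}\ln^2x$ and $x^{-5/2}\ln x$ give
\[
\LL_{3/2}\Phi_{32}=0,\qquad2\Phi_{32}-\LL_{3/2}\Phi_{31}=a_1^2\lambda(f_0f_0'')'+a_1\lambda^2f_0'' .
\]
Odd functions lie in the range of $\LL_{3/2}$, so $\Phi_{32}=\frac12a_1\lambda^2f_0''$. The three expansions now follow from
\[
w=\Phi-\tfrac12\Phi^2+i\pa_y\Phi+\frac{a_2-ia_3}{\pi z}+O(r^{-3/2}),\qquad\om=-\pa_y\Phi+O(r^{-3/2}).\qedhere
\]
\end{proof}

\section{Application to the exterior problem}\label{sec:ext}

\subsection{Checking the hypotheses}

The following proposition completes the proofs of Theorem \ref{thm:main} and of Corollaries \ref{cor:sharp} and \ref{cor:osc}.

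\begin{proposition}
Let $\alpha$ be Diophantine. For $x_0$ large, an exterior flow restricts to a half-plane flow, and $\om$ is negligible for $x\le x_0$. The function $w_b$ has an extension to the plane whose expansion {\rm(B2)} is uniform in all directions, and $w=w_b+\C(-i\om1_{\Omega_+})$ for all large $r$.
\end{proposition}
\begin{proof}
Let $\zeta$ be smooth, vanish for $r\le R_0+1$ and equal $1$ for $r\ge R_0+2$. Let $x_0>R_0+2$. By Serrin's estimate and interpolation, all spatial derivatives of $\zeta w$ tend to zero at infinity. If $d\ge2$, the pure $\theta$-derivatives are bounded by assumption. Bounds on the pure derivatives of all orders imply bounds on the mixed ones.

For $d=1$ we must bound the time derivatives. Let $Y$ be the Fr\'echet space of smooth functions on the plane which tend to zero with all their derivatives. Then $\zeta w\in C(\T,Y)$. By the vorticity equation,
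\[
\pa_tD(\zeta w)=\sum\pa_i\pa_jT_{ij}+f,
\]
where $f\in C_c^\infty(\T\times\R^2)$ and the $T_{ij}$ are polynomials without constant term in $\zeta\bv$ and $\nabla(\zeta\bv)$. The kernel $\pa_i\pa_j\frac1{2\pi z}$ is a compactly supported distribution plus an integrable function. Convolution with it is thus continuous on $Y$. Integrating in time and applying Liouville's theorem, we get
\[
\pa_t(\zeta w)=\sum\Big(\pa_i\pa_j\frac1{2\pi z}\Big)*T_{ij}+\C f .
\]
So $\zeta w\in C^k(\T,Y)$ implies $\zeta w\in C^{k+1}(\T,Y)$, and all derivatives are bounded.

Next, $\phi=e^{(x\mp y)/4}$ satisfies $L\phi=(\frac18+o(1))\phi$. The comparison principle in $\{r>R\}$ gives $|\om|\le Ce^{(x-|y|)/4}$. In particular (B1) holds.

The function $f_-=1_{\{x<x_0\}}D(\zeta w)$ is therefore negligible, and so are its $\theta$-derivatives. By Lemma \ref{lem:cauchy}, $\C f_-$ has a complete expansion in powers of $1/z$ in all directions, with smooth coefficients. It is bounded and holomorphic for $x>x_0$, while $\zeta w-\C f_-$ is bounded and holomorphic for $x<x_0$. Hence \eqref{wb} is the derivative of $\C f_-$, and (B2) holds with $w_b=\C f_-$. Finally, $\zeta w-\C f_--\C(-i\om1_{\Omega_+})$ is entire and tends to zero, so it vanishes.
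\end{proof}

\subsection{Identification of the coefficients}

\begin{proof}[Proof of Theorem \ref{thm:force}]
Let $Q=[-X,X]^2$ with $X\to\infty$. By Corollary \ref{cor:sharp}, the flux through $\pa Q$ tends to $a_1+2a_2$, and the circulation along $\pa Q$ tends to $2a_3$. With $B=p+|\bu|^2/2$, the momentum equation reads
\begin{equation}\label{mom}
\pa_t\bu+(-j_2,j_1)+\nabla B=0 .
\end{equation}
So the time derivative of the circulation is $-\oint_{\pa Q}\bj\cdot{\bf n}$, which tends to zero. Hence $\pa_ta_3=0$, and $a_3$ is constant.

In cases (i) and (ii) the flux is zero, so $a_2=-a_1/2$ and the second part of Corollary \ref{cor:osc} applies. In case (i), extend $\bu$ and $p$ by zero into the obstacle. The velocity is then Lipschitz, and solves the equations in the plane with a force $\bff$ which is a measure on the boundary of total mass $-(F_1,F_2)$. In both cases, $\pa_t\om+\dv\bj=\curl\bff$ in the plane. Multiplying by $z$ and integrating over $Q$ gives
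\begin{equation}\label{impulse}
\pa_t\int_Qz\om+\oint_{\pa Q}z\,\bj\cdot{\bf n}-\int_Q(j_1+ij_2)=-i(F_1+iF_2).
\end{equation}
By \eqref{divform} and $\oint_{\pa Q}(|\bv|^2+|\om|)\to0$, the third integral has the same limit as $\int_Q\om$, namely $2a_3$. The mean of the second integral is $-\int(X+iy)\pa_y\Phi(X,y)\,dy+o(1)$, which tends to $ia_1$. Its oscillating part tends to zero, because $\tilde\bj\in\W^3$. Thus \eqref{impulse} gives
\[
ia_1-2a_3=-i(\bar F_1+i\bar F_2),\qquad\pa_t\int_{\R^2}z\tom=-i(\tilde F_1+i\tilde F_2).
\]
By Liouville's theorem $\tilde w=\C(-i\tom)$, where $\om$ is now the vorticity in the whole plane. Lemma \ref{lem:cauchy} gives $\kappa=-\frac i{2\pi}\int z\tom$. This proves the three relations.

In case (i), \eqref{mom} allows us to normalize $p$ so that $\bar B=\Phi$ in $\Omega_+$, and $\bar B$ is then negligible for $x\le x_0$. It also gives $\nabla\tilde B=O(r^{-2+})$, so $\tilde B$ is bounded. Multiply \eqref{mom} by $\bu$, take the mean, and integrate over the fluid in $Q$. The result is
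\[
\int\overline{\om^2}=-\lim\oint_{\pa Q}\overline{B\bu}\cdot{\bf n}=-a_1 .
\]
If $\om$ vanished identically, $w$ would be entire and hence zero. This is impossible, since $w=-1$ in the obstacle.
\end{proof}

\section{Existence results and non-Diophantine frequencies}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Let $K_s$ be the kernel of $e^{s\Delta}$ composed with the Leray projection. We solve
\[
\bv=\Os\bff-\Os\dv(\bv\otimes\bv),\qquad(\Os\bff)(\theta,z)=\int_0^\infty\big(K_s*\bff(\theta-\alpha s)\big)(z-s)\,ds,
\]
with the divergence placed on the kernel. We use the space of continuous fields with the norm $\|\bv\|=\sup(1+\sqrt{|x|}+|y|)|\bv|$. By Lemma \ref{lem:oseen},
\[
\|\Os\bff\|\le C\|\bff\|_\infty,\qquad\|\Os\dv(\bv\otimes\bv')\|\le C\|\bv\|\,\|\bv'\| .
\]
For $\|\bff\|_\infty\le\eps$ small, the contraction principle gives a unique small solution $\bv[\bff]$, which depends smoothly on $\bff$. If also $\|\bff+\bg\|_\infty\le\eps$, then
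\begin{equation}\label{lip}
\big\|\bv[\bff+\bg]-\bv[\bff]-\Os\bg\big\|\le C\eps\|\bg\|_\infty .
\end{equation}
The solution map commutes with translations of $\theta$. For smooth $\bff$, all $\theta$-derivatives of $\bv[\bff]$ are therefore bounded. Interior regularity for the stationary Stokes system, applied to $\bv[\bff]$ and these derivatives, shows that the solution is smooth. This proves the first claim.

Now suppose that $\alpha$ is not Diophantine. Choose $n_j\in\Z^d$ with $|n_j|\ge2$ and $X_j\equiv|n_j\cdot\alpha|^{-1}\ge|n_j|^{j^2}$. Let $\phi$ be smooth, supported in the unit disc, and of integral one. Put
\[
\bg_j=\big(\cos(n_j\cdot\theta)\,\phi,\,0\big),\qquad t_j=X_j^{-1/j}\le|n_j|^{-j},\qquad
N_j(\bv)=\sqrt{X_j}\,\sup_\theta|\tilde u(\theta,X_j,0)|\le2\|\bv\| .
\]
In the integral defining $(\Os\bg_j)(\theta,X_j)$, substitute $s=X_j+\sigma\sqrt{X_j}$. Note that $|n_j\cdot\alpha|\sqrt{X_j}\to0$. By \eqref{oseen} and dominated convergence, with the majorant $C(1+|\sigma|)^{-2}$,
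\[
N_j(\Os\bg_j)\longrightarrow\int_\R K_1^{11}(\sigma,0)\,d\sigma=\frac1{\sqrt{4\pi}}>\frac14 .
\]
The integral has this value because $K_1^{11}$ is the heat kernel plus the $x$-derivative of a decaying function. By \eqref{lip}, if $\eps$ is small and $j$ is large,
\begin{equation}\label{kick}
N_j\big(\bv[\bff+t_j\bg_j]-\bv[\bff]\big)\ge t_j/4
\end{equation}
whenever both forces have norm at most $\eps$.

Let $j$ run through a sequence of large integers so sparse that $\|\phi\|_\infty\sum t_j\le\eps$ and $\sum_{l>j}t_l=o(t_j)$. For any $\sigma_j\in\{0,1\}$, the force $\bff=\sum\sigma_jt_j\bg_j$ is smooth, since $t_j\le|n_j|^{-j}$. By \eqref{kick}, we can choose the $\sigma_j$ successively so that the partial sum $\bff_j$ up to the index $j$ satisfies $N_j(\bv[\bff_j])\ge t_j/8$. By \eqref{lip}, the later terms change this quantity by $o(t_j)$. Hence, for all large $j$ in the sequence,
\[
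\sup_\theta|\tilde u(\theta,X_j,0)|\ge\tfrac1{16}X_j^{-\frac12-\frac1j}.\qedhere
\]
\end{proof}

\appendix
\section{Kernel estimates}

\begin{lemma}[Cauchy kernel]\label{lem:cauchy}
Let $a>0$, and let $f$ be bounded in the plane and negligible outside $S_1$. Suppose that $f=O(x^{-a-1/2+})$ in $S_1$ and that $\int_{|y|\le x}|f|\,dy=O(x^{-a+})$. This holds for instance if $f\in\W^{a+1/2}$. Then, uniformly in all directions,
\[
\C f=\sum_{1\le j<a}\frac{z^{-j}}{2\pi}\int_{\R^2}(z')^{j-1}f(z')+O(r^{-a+}).
\]
\end{lemma}
\begin{proof}
Let $n$ be the integer with $n<a\le n+1$. The identity
\[
\frac1{z-z'}=\sum_{j=1}^n\frac{(z')^{j-1}}{z^j}+\frac{(z')^n}{z^n(z-z')}
\]
reduces the claim to the case $0<a\le1$, with $z^nf$ in place of $f$. In that case the negligible part of $f$ contributes $O(1/r)$. The disc $|z'-z|\le\sqrt r$ contributes $\sqrt r\,O(r^{-a-1/2+})$. We divide the rest of $S_1$ at $|z'|=r/2$. For $0<\eps<a$, it contributes at most
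\[
\frac Cr\int_1^rs^{-a+\eps}\,ds+C\int_{r/3}^\infty\frac{s^{-a+\eps}\,ds}{\sqrt r+|x-s|}\le Cr^{-a+\eps}\ln r.\qedhere
\]
\end{proof}

\begin{lemma}[Heat kernel]\label{lem:heat}
Let $n\ge1$ be an integer. Let $\rho(x,y)\in\W^{1/2}$ vanish at $x=x_0$, and suppose that $f=(\pa_x-\pa_y^2)\rho\in\W^{(n+3)/2}$. Then, for some constants $c_j$,
\[
\rho=\sum_{0\le j<n}c_jx^{-(j+1)/2}f_0^{(j)}(\eta)+O(x^{-(n+1)/2+}).
\]
\end{lemma}
\begin{proof}
Fourier transformation in $y$ gives $\hat\rho(x,\xi)=e^{-\xi^2x}\int_{x_0}^xe^{\xi^2s}\hat f(s,\xi)\,ds$, and
\[
|\pa_\xi^j\hat f(s,\xi)|\le Cs^{-1-(n-j)/2+\eps}(1+|\xi|\sqrt s)^{-N}.
\]
Write the Taylor expansion $e^{\xi^2s}\hat f=\sum_{j<n}m_j(s)(i\xi)^j+R$. Then
\[
|m_j|\le Cs^{-1-(n-j)/2+\eps},\qquad|R|\le Cs^{-1+\eps}|\xi|^ne^{\xi^2s}(1+|\xi|\sqrt s)^{-N}.
\]
The bound on $R$ is Taylor's formula if $|\xi|\sqrt s\le1$, and holds for each term separately otherwise. Put $c_j=\int_{x_0}^\infty m_j$. The $L^1(d\xi)$ norm of $\hat\rho-\sum c_j(i\xi)^je^{-\xi^2x}$ is at most
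\[
C\sum_{j<n}x^{-\frac{j+1}2}\int_x^\infty|m_j|\,ds+C\int_{x_0}^xs^{-1+\eps}\int_\R\frac{|\xi|^ne^{-\xi^2(x-s)}}{(1+|\xi|\sqrt s)^N}\,d\xi\,ds .
\]
The inner integral is $O(x^{-(n+1)/2})$: use the Gaussian if $s\le x/2$, and the denominator otherwise. The whole expression is thus $O(x^{-(n+1)/2+\eps})$.
\end{proof}

The kernel $K_s$ of Section \ref{sec:exist} satisfies the classical relations \cite[Chapter 11]{LR}
\begin{equation}\label{oseen}
K_s(z)=s^{-1}K_1(z/\sqrt s),\qquad|\nabla^kK_s(z)|\le C_k(|z|+\sqrt s)^{-2-k}.
\end{equation}

\begin{lemma}[Oseen kernel]\label{lem:oseen}
Let $\varrho=\sqrt{|x|}+|y|$. Then
\[
\int_0^\infty|\nabla^kK_s(z-s)|\,ds\le C\varrho^{-1-k}\quad(k=0,1),\qquad\varrho^{-2}*(1+\varrho)^{-2}\le C(1+\varrho)^{-1}.
\]
\end{lemma}
\begin{proof}
If $\varrho\ge2$, then $|z-s|+\sqrt s\ge c(|x-s|+\varrho)$, and the first bound follows by integration. If $\varrho\le2$, then $|z-s|+\sqrt s\ge c(|z|+\sqrt s+s)$. The integral is then $O(1+|\ln r|)$ for $k=0$ and $O(1/r)$ for $k=1$, and we use $r\ge c\varrho^2$.

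The function $\varrho$ satisfies the triangle inequality, and $\{\varrho<R\}$ has area $cR^3$. So $\varrho^{-2}$ is locally integrable and $\varrho^{-4}$ is integrable at infinity. The convolution is therefore bounded. By homogeneity it is also at most $\varrho^{-2}*\varrho^{-2}\le C\varrho^{-1}$.
\end{proof}

\end{document}
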